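\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Circular Trace Reconstruction:\\ Tight Bounds for Sparse Strings and an Upper Bound for Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In circular trace reconstruction, an $n$-bit string must be recovered, up to rotation, from copies that have been subjected to random deletions and a random cyclic shift. For strings with a constant number of ones, Burudgunte, Valiant and Wang placed the number of copies needed between $\tilde\Omega(n^5)$ and $\tilde O(n^6)$.

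We show that the answer is $\Theta(n^6)$, with no logarithmic factors, and that six ones are enough to attain it. More precisely, for every fixed $k\ge 2$ the worst-case complexity for strings with $k$ ones is $\Theta(n^{r(k)})$, where $r(k)\le 6$ is the reconstruction number of the cyclic group of order $k$. We also show that $\exp(\tilde O(n^{1/3}))$ traces suffice for arbitrary circular strings of \emph{every} length. This bound was previously known only when $n$ has at most two prime factors.
\end{abstract}

\section{Introduction}

A deletion channel removes each bit of a string $x\in\{0,1\}^n$ independently with a fixed probability $p$. What remains is called a trace, and the trace reconstruction problem asks how many independent traces determine $x$ \cite{BKKM04}. The known bounds changed substantially in 2026: quasipolynomially many traces suffice \cite{BVW26,OAIupper}, and $n^{\Omega(\log\log n)}$ are necessary \cite{OAIlower}.

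In the \emph{circular} version, due to Narayanan and Ren \cite{NR21}, each trace is also rotated at random and $x$ is sought only up to rotation. Lower bounds transfer from the linear problem to the circular one \cite[Proposition 1.1]{NR21}, but no transfer is known for upper bounds. Two upper bounds are available for worst-case circular strings. Narayanan and Ren proved that $\exp(\tilde O(n^{1/3}))$ traces suffice if $n$ is a prime or a product of two primes. Burudgunte, Valiant and Wang \cite{BVW25} proved that $\tilde O(n^6)$ traces suffice if $x$ has a constant number of ones, and that $\tilde\Omega(n^5)$ are necessary for such strings. We close the gap in the second result and remove the hypothesis from the first.

\subsection{Our Contributions}

Call a string \emph{$k$-sparse} if it has exactly $k$ ones. Let $r(k)$ be the least $r$ such that cyclic autocorrelations of order at most $r$ determine every integer sequence of length $k$ up to rotation (Definition~\ref{def:stats}). It is known that $r(k)\le 6$.

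\begin{theorem}\label{thm:sparse}
Fix $p\in(0,1)$ and $k\ge2$.
\begin{enumerate}
\item[(a)] Every $k$-sparse circular string of length $n$ can be reconstructed from $O(n^{r(k)})$ traces.
\item[(b)] For all large $n$ in some residue class mod $k$, there are two cyclically distinct $k$-sparse strings of length $n$ that require $\Omega(n^{r(k)})$ traces to distinguish.
\end{enumerate}
If $6\mid k$, then $r(k)=6$, and (b) holds for all large multiples $n$ of $k$.
\end{theorem}

So the worst-case complexity for constant-sparse strings of length at most $n$ is $\Theta(n^6)$. An explicit pair attaining it is
\begin{align*}
x&=10^{N+1}\,10^{N+3}\,10^{N+2}\,10^{N-1}\,10^{N-3}\,10^{N-2},\\
y&=10^{N+2}\,10^{N+3}\,10^{N+1}\,10^{N-2}\,10^{N-3}\,10^{N-1}.
\end{align*}
Our second result makes no assumption on the string or on its length.

\begin{theorem}\label{thm:general}
Fix $p\in(0,1)$. For every $n\ge 2$, every circular string of length $n$ can be reconstructed from $\exp(O(n^{1/3}\log^8 n))$ traces.
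\end{theorem}

Theorem~\ref{thm:sparse} settles the constant-sparse problem up to constant factors. Its lower bound is a statement about that class, since for unrestricted strings the bound inherited from \cite{OAIlower} is larger. Theorem~\ref{thm:general} does not settle the unrestricted problem. It does not lower the exponent $1/3$, and for the lengths covered by \cite{NR21} their logarithmic factor is smaller than ours. One would like a quasipolynomial bound, as in the linear case, and we have not been able to prove one.

\medskip\noindent{\bf Techniques:} Both theorems use the cyclic statistics of \cite{BVW25}. For sparse strings, we compare trace distributions in $L^2$, which avoids the tail bounds responsible for the logarithms in earlier work. For arbitrary strings, we apply cyclic statistics to the distances between aperiodic substrings. The main new step is a polynomial of polylogarithmic degree that vanishes on every rotation of one string but not on every rotation of the other.

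\subsection{Technical Overview}

\paragraph{Cyclic Statistics.}
A $k$-sparse string is described by the lengths of its $k$ runs of zeros, which we call its gaps. A cyclic statistic is a monomial in the gaps summed over all rotations. Statistics of order at most six determine an integer sequence up to rotation, and those of order at most five do not. Both facts are in the literature on autocorrelations \cite{GM95,Peb04}.

\paragraph{Lower Bound.}
Suppose all gaps are within a constant of $N$. We expand the likelihood of a trace in the orthogonal polynomials of the binomial distribution. The terms of degree $d$ have squared norm $\Theta(N^{-d})$, and their coefficients are combinations of cyclic statistics of order at most $d$. Agreement up to order five therefore gives squared Hellinger distance $O(N^{-6})$. The argument of \cite{BVW25} also needs the two gap sequences to be permutations of each other, and ours does not.

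\paragraph{Upper Bound for Sparse Strings.}
We estimate the characteristic function of a random rotation of the gap vector, scaled by $1/\sqrt n$. It has a bounded unbiased estimator, so $T$ traces give $L^2$ error $O(T^{-1/2})$. An interpolation argument shows that different strings have characteristic functions at $L^2$ distance $\Omega(n^{-r(k)/2})$. The algorithm neither clusters gaps nor takes a union bound over candidates.

\paragraph{Upper Bound for Arbitrary Strings.}
The proof in \cite{NR21} rests on a statement about Fourier coefficients of binary strings that is false once $n$ has three prime factors. We proceed differently. Mark the positions at which an aperiodic word of length about $m$ begins. Occurrences of any one such word are more than $m$ apart. At a cost of $\exp(\tilde O(m+n/m^2))$ traces, we can estimate products of polylogarithmically many sums of these occurrences, each taken over a smooth window somewhat narrower than $m$.

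Now compare $x$ with each rotation of $y$. If some mark of $x$ has no nearby partner, a randomly chosen linear factor vanishes on that rotation with inverse polylogarithmic probability. A product of $O(\log^3 n)$ such factors vanishes on all these rotations. On the remaining rotations, the windows read off the exact position of every mark. One more factor, of degree six, compares a cyclic statistic of these positions with its value for $y$. The square of the whole product distinguishes the strings, and $m\approx n^{1/3}$ balances the costs.

\subsection{Structure of the Rest of the Paper}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:defs} fixes notation. Section~\ref{sec:cyclic} collects the facts about cyclic statistics that we need. The last three sections do not depend on one another. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}(a), Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:sparse}(b).

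\subsection{Related Work}\label{sec:related}

For linear strings, \cite{DOS17} and \cite{NP17} gave the bound $\exp(O(n^{1/3}))$, which \cite{Chase21} improved to $\exp(\tilde O(n^{1/5}))$. The first quasipolynomial bound is in \cite{BVW26}, and the preprint \cite{OAIupper} gives $\exp(O(\log^3n\,(\log\log n)^6))$. The proof in \cite{BVW26} works outward from the first position at which two strings differ. Circular strings have no such position. Sparse linear strings are studied in \cite{KMMP21}.

The closest works to ours are \cite{NR21} and \cite{BVW25}. The former proved a lower bound of $\tilde\Omega(n^3)$ using strings with three ones. The latter reached $\tilde\Omega(n^5)$ with twelve ones, and connected both upper and lower bounds to cyclic statistics. We take that connection as our starting point. A similar principle governs multi-reference alignment, where the sample complexity at high noise is set by the first moment that separates two orbits \cite{APS17,PWBRS19}.

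Cyclic statistics are also known as higher-order autocorrelations or decks. Gr\"unbaum and Moore \cite{GM95} showed that order six suffices for rational sequences, and Pebody \cite{Peb04} computed the required order for every finite abelian group; see \cite{KK06} for a summary. Sequences of length six that agree up to order five appear in \cite{GM95,CO25,AB26}. Lemma~\ref{lem:example} is an example of this known kind.

Section~\ref{sec:general} combines several existing tools. Generating-function estimators come from \cite{DOS17,NP17} and were extended to products in the circular setting in \cite{NR21}. Contiguous subwords are recovered by analytic continuation in \cite{CDLSS21,NR21}. The use of aperiodic words as well-separated marks follows \cite{Rob89,Chase21}. The random linear factors adapt the isolation argument of \cite{VV86}, in the form used for probabilistic polynomials in \cite{BRS91,Tar93}.

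\section{Definitions}\label{sec:defs}

Throughout, $p\in(0,1)$ is fixed and $q=1-p$. Implicit constants may depend on $p$, and on $k$ when we discuss $k$-sparse strings. We write $\ii=\sqrt{-1}$. Sequences are indexed cyclically, and two sequences are \emph{cyclically distinct} if neither is a rotation of the other. A sum over $\sigma$ runs over all $k$ rotations of a vector of length $k$.

\begin{definition}[Channel and problems]
A sample from $\Del(x)$ is obtained by deleting each bit of $x$ independently with probability $p$ and rotating the result uniformly at random. An algorithm \emph{reconstructs} $x$ if it outputs a rotation of $x$ with probability at least $2/3$. It \emph{distinguishes} $x$ from $y$ if, given samples from $\Del(x)$ or from $\Del(y)$, it names the source with probability at least $2/3$ in each case.
\end{definition}

A $k$-sparse string is a rotation of $10^{g_1}\cdots10^{g_k}$ for some \emph{gap vector} $g$. Two such strings are cyclically distinct exactly when their gap vectors are.

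\begin{definition}[Cyclic statistics]\label{def:stats}
A \emph{cyclic statistic of order $d$} on $\Z^k$ is a function $S(g)=\sum_{j\in\Z_k}g_{i_1+j}\cdots g_{i_d+j}$, where $i_1,\dots,i_d\in\Z_k$ need not be distinct. Two vectors \emph{agree up to order $d$} if all cyclic statistics of orders $1,\dots,d$ take the same value on both. We write $r(k)$ for the least $r\ge1$ such that vectors in $\Z^k$ that agree up to order $r$ are rotations of each other.
\end{definition}

Equivalently, $g$ and $h$ agree up to order $d$ if $\sum_\sigma P(\sigma g)=\sum_\sigma P(\sigma h)$ for every polynomial $P$ of degree at most $d$. Hence agreement is preserved when one affine map is applied to every entry of both vectors.

We use $\TV$ for total variation distance and $d_H^2(\mu,\nu)=\sum_a(\sqrt{\mu(a)}-\sqrt{\nu(a)})^2$ for squared Hellinger distance. Both upper bounds rely on the following computation.

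\begin{fact}\label{fact:pgf}
If $\zeta=(z-p)/q$, then $\E\,\zeta^{\Bin(g,q)}=z^g$. If moreover $z=e^{\ii\varphi}$ with $\varphi$ real, then $1\le|\zeta|\le\exp(\varphi^2/(2q^2))$.
\end{fact}
\begin{proof}
The expectation is $(p+q\zeta)^g$, and $|\zeta|^2=1+2p(1-\cos\varphi)/q^2\le1+\varphi^2/q^2$.
\end{proof}

\section{Cyclic Statistics of Order Six Are Sufficient and Necessary}\label{sec:cyclic}

We use one substantial result from the literature.

\begin{theorem}[{\cite[Theorem 4]{GM95}; see also \cite{Peb04,BVW25}}]\label{thm:six}
Two integer sequences of the same length that agree up to order six are rotations of each other. That is, $r(k)\le6$ for every $k$.
\end{theorem}

The first two references concern rational sequences that have nonzero sum or are nonnegative. Adding a constant to all entries reduces our setting to theirs. The value of $r(k)$ for each $k$ is determined in \cite{Peb04}; for example, it is $3$ when $k$ is an odd prime. For $k\ge2$ we have $r(k)\ge2$, because $(2,0,\dots,0)$ and $(1,1,0,\dots,0)$ have the same sum.

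\begin{lemma}\label{lem:example}
The vectors $a=(1,3,2,-1,-3,-2)$ and $b=(2,3,1,-2,-3,-1)$ are cyclically distinct and agree up to order five. Consequently $r(k)=6$ whenever $6\mid k$.
\end{lemma}
\begin{proof}
The entry after $3$ is $2$ in $a$ and $1$ in $b$, so the vectors are cyclically distinct. Both satisfy the recurrence $u_{j+1}=u_j-u_{j-1}$. Thus, with $\omega=e^{\pi\ii/3}$,
\[
a_j=\alpha\omega^j+\bar\alpha\omega^{-j},\qquad b_j=\beta\omega^j+\bar\beta\omega^{-j}
\]
for some complex $\alpha,\beta$. Since $12|\alpha|^2=\sum_j a_j^2=28=\sum_j b_j^2=12|\beta|^2$, we have $|\alpha|=|\beta|$.

Expand $a_{i_1+j}\cdots a_{i_d+j}$ as a sum over sign patterns $\epsilon\in\{\pm1\}^d$. Summing over $j$ removes every pattern except those with $6\mid\sum_l\epsilon_l$. For $d\le5$ this forces $\sum_l\epsilon_l=0$, and such a pattern contributes $6|\alpha|^d\omega^{\sum_l\epsilon_li_l}$. It makes the same contribution for $b$.

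If $6\mid k$, repeat each vector $k/6$ times. The results are cyclically distinct, and each of their statistics is $k/6$ times a statistic of $a$ or $b$.
\end{proof}

\section{Upper Bound for Sparse Strings}\label{sec:sparse}

Fix $k$ and write $r=r(k)$. For $g\in\Z^k$ and $\theta\in[-1,1]^k$, define
\[
\Phi_g(\theta)=\frac1k\sum_\sigma\exp\big(\ii\langle\theta,\sigma g\rangle/\sqrt n\big).
\]
In this section, $\|\cdot\|$ is the norm of $L^2([-1,1]^k)$. We first show that these functions are well separated, and then estimate them from traces.

\subsection{Separating the Characteristic Functions}

\begin{lemma}\label{lem:separation}
There is $c_k>0$ such that $\|\Phi_g-\Phi_h\|\ge c_kn^{-r/2}$ for all $n\ge1$ and all cyclically distinct $g,h\in\Z^k$.
\end{lemma}
\begin{proof}
Let $V$ be the set of rotations of $g$ and $h$, so $|V|\le2k$. Let $\mu$ be the signed measure on $V$ that adds mass $1$ at $\sigma g$ and mass $-1$ at $\sigma h$ for each $\sigma$. Join two points of $V$ if their $\ell_\infty$ distance is at most $\sqrt n$.

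By the definition of $r$, some monomial of degree at most $r$ has nonzero integral against $\mu$. It therefore has nonzero integral over some connected component $K$. Fix $v_0\in K$ and expand the monomial in powers of $v-v_0$. We find a multi-index $\alpha$ with $|\alpha|\le r$ for which $\int_K(v-v_0)^\alpha\,d\mu$ is a nonzero integer.

From now on, use the coordinates $u=(v-v_0)/\sqrt n$. Points of $K$ have $\|u\|_\infty\le2k$, they are at distance more than $1$ from $V\setminus K$, and
\begin{equation}\label{eq:moment}
\Big|\int_Ku^\alpha\,d\mu\Big|\ge n^{-r/2}.
\end{equation}
We will express this integral through low-frequency exponentials. Put $\varepsilon=1/(8k^2)$.

\emph{Isolating the component.} For $a\in K$ and $b\in V\setminus K$, choose a coordinate $j$ with $|a_j-b_j|>1$. Put $\xi=\varepsilon/|a_j-b_j|$ and
\[
\phi_{a,b}(u)=\frac{e^{\ii\xi(u_j-b_j)}-1}{e^{\ii\xi(a_j-b_j)}-1}.
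\]
This function is $1$ at $a$ and $0$ at $b$, and its denominator has modulus $2\sin(\varepsilon/2)$. Hence
\[
E(u)=1-\prod_{a\in K}\Big(1-\prod_{b\in V\setminus K}\phi_{a,b}(u)\Big)
\]
is $1$ on $K$ and $0$ on $V\setminus K$. It is a sum of $O(1)$ exponentials with coefficients $O(1)$, and its frequencies have $\ell_\infty$ norm at most $k^2\varepsilon=1/8$.

\emph{Interpolating the monomial.} Fix $\theta\in[-\frac12,\frac12]^k$ and a coordinate $j$. Substitute $t=(\log\zeta)/(\ii\varepsilon)$ into $t^{\alpha_j}e^{-\ii\theta_jt}$, using the principal logarithm. The resulting function $F(\zeta)$ is analytic and $O(1)$ on the disc $|\zeta-1|\le\frac12$.

The nodes $e^{\ii\varepsilon u_j}$, for $u\in K$, lie within $2k\varepsilon\le\frac14$ of $1$. The divided difference of $F$ at nodes $\zeta_1,\dots,\zeta_s$ equals
\[
\frac1{2\pi\ii}\oint_{|\zeta-1|=1/2}\frac{F(\zeta)\,d\zeta}{(\zeta-\zeta_1)\cdots(\zeta-\zeta_s)},
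\]
which is $O(1)$ however close the nodes are to each other. Newton's interpolation formula now gives a polynomial $\lambda_j$, of degree less than $2k$ and with coefficients $O(1)$, such that $\lambda_j(e^{\ii\varepsilon u_j})=u_j^{\alpha_j}e^{-\ii\theta_ju_j}$ for all $u\in K$.

\emph{Conclusion.} The function $e^{\ii\langle\theta,u\rangle}E(u)\prod_j\lambda_j(e^{\ii\varepsilon u_j})$ equals $u^\alpha$ on $K$ and vanishes on $V\setminus K$. It has the form $\sum_{\xi\in\Xi}c_{\xi,\theta}\,e^{\ii\langle\theta+\xi,u\rangle}$, where $c_{\xi,\theta}=O(1)$ and $\Xi\subset[-\frac12,\frac12]^k$ is a set of size $O(1)$ that does not depend on $\theta$. Also, $|\int e^{\ii\langle\eta,u\rangle}d\mu|=k|\Phi_g(\eta)-\Phi_h(\eta)|$ for every $\eta$. So \eqref{eq:moment} gives
\[
n^{-r/2}\le O(1)\sum_{\xi\in\Xi}|\Phi_g(\theta+\xi)-\Phi_h(\theta+\xi)|.
\]
Integrating over $\theta\in[-\frac12,\frac12]^k$ and applying Cauchy--Schwarz proves the lemma.
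\end{proof}

\subsection{Our Algorithm}

The algorithm receives $n$, $k$ and $T$ traces. Let $\zeta_j(\theta)=(e^{\ii\theta_j/\sqrt n}-p)/q$.
\begin{enumerate}
\item For each trace with exactly $k$ ones, read its gap vector $Z$ and form
\[
Y(\theta)=\frac{1}{kq^{k}}\sum_\sigma\prod_{j=1}^k\zeta_j(\theta)^{(\sigma Z)_j}.
\]
For every other trace, set $Y=0$.
\item Let $\bar Y$ be the average of these $T$ functions.
\item Output a $k$-sparse string of length $n$ whose gap vector $h$ minimizes $\|\bar Y-\Phi_h\|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
Let $g$ be the true gap vector. All ones survive with probability $q^k$. Given this event, $Z$ is a rotation of a vector of independent variables $\Bin(g_j,q)$, and $Y$ does not depend on which rotation it is. By Fact~\ref{fact:pgf}, $\E Y(\theta)=\Phi_g(\theta)$. Since $\sum_jZ_j\le n$, the same fact gives $|Y(\theta)|\le q^{-k}e^{1/(2q^2)}$.

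It follows that $\E\|\bar Y-\Phi_g\|^2=O(1/T)$. Take $T=Cn^r$ with $C$ a large constant. By Markov's inequality, $\|\bar Y-\Phi_g\|<\frac12c_kn^{-r/2}$ with probability at least $2/3$. In that event, Lemma~\ref{lem:separation} shows that every minimizer is a rotation of $g$.
\end{proof}

\section{Upper Bound for Arbitrary Strings}\label{sec:general}

We prove that any two cyclically distinct strings of length $n$ have trace distributions at total variation distance at least $\exp(-O(n^{1/3}\log^8n))$. Section~\ref{sec:estimate} identifies quantities that traces reveal. Section~\ref{sec:marks} encodes a string as an integer sequence. Section~\ref{sec:poly} builds the separating polynomial, and Section~\ref{sec:finish} combines these steps.

We may assume that $n$ is large. Positions are elements of $\Z_n$, and $|a|$ denotes the cyclic distance from $a$ to $0$. Let $\omega=e^{2\pi\ii/n}$. For a word $w$, set $f^x_w(s)=1$ if $w$ occurs contiguously in $x$ starting at position $s$, and $f^x_w(s)=0$ otherwise. Write $\hat f^x_w(j)=\sum_sf^x_w(s)\omega^{js}$.

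\subsection{Estimating Products of Fourier Coefficients}\label{sec:estimate}

\begin{lemma}\label{lem:estimate}
There are constants $C$ and $\gamma\in(0,1)$, depending only on $p$, with the following property. Let $w_1,\dots,w_D$ be words of length $\ell$, where $D\ell<n$. Let $j_1,\dots,j_D$ be integers with $\sum_ij_i=0$ and $\sum_i|j_i|\le J$. Then for all $x,y\in\{0,1\}^n$, with $\tau=\TV(\Del(x),\Del(y))$,
\[
\Big|\prod_{i=1}^D\hat f^x_{w_i}(j_i)-\prod_{i=1}^D\hat f^y_{w_i}(j_i)\Big|\le\exp\big(C(D\ell\log n+J^2/n)\big)\,\tau^\gamma.
\]
\end{lemma}
\begin{proof}
For a circular string $u$ of any length, a word $v$ of length $M$, and $z\in\mathbb C^M$, define
\[
A_u(v;z)=\sum_{(t_1,\dots,t_M)}\ \prod_{c=1}^M\one[u_{t_c}=v_c]\,z_c^{g_c}.
\]
The sum is over tuples of distinct positions that occur in the listed cyclic order. Here $g_c$ is the number of positions strictly between $t_c$ and $t_{c+1}$, with $t_{M+1}=t_1$, and $0^0=1$. This quantity is invariant under rotation of $u$.

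A given tuple survives the channel with probability $q^M$, and its gaps then become independent binomials. Fact~\ref{fact:pgf} therefore gives
\begin{equation}\label{eq:unbiased}
\E_{\tilde x\sim\Del(x)}\,A_{\tilde x}(v;\zeta)=q^MA_x(v;z),\qquad\text{where }\zeta_c=(z_c-p)/q.
\end{equation}

\emph{Reducing to $A$.} Expand $\prod_i\hat f^x_{w_i}(j_i)$ as a sum over starting positions $(s_1,\dots,s_D)$. Group the arcs $[s_i,s_i+\ell)$ into clusters, the connected components of the relation of sharing a position. Each cluster covers an arc, because $D\ell<n$. Number the clusters in cyclic order, beginning with the one containing $s_1$. The \emph{type} of the tuple records, for each $i$, its cluster and the offset of $s_i$ from the start of that cluster. There are at most $n^{2D}$ types.

Fix a type. If it makes two words overlap inconsistently, it contributes zero. Otherwise its clusters spell out a word $v$ of total length $M\le D\ell$. Tuples of this type correspond bijectively to tuples $(t_1,\dots,t_M)$ whose gaps inside clusters are zero.

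Since $\sum_ij_i=0$, the phase $\omega^{\sum_ij_is_i}$ equals $\omega^{\sum_ij_i(s_i-t_1)}$. Each $s_i-t_1$ is a constant plus the sum of the gaps between clusters that precede $s_i$. So the type contributes $A_x(v;z)$ times a constant of modulus one. In this expression, $z_c=0$ for gaps inside clusters. For each gap between clusters, $z_c$ is $\omega$ raised to a partial sum of the $j_i$, so $z_c=e^{\ii\varphi_c}$ with $|\varphi_c|\le2\pi J/n$. Neither the constant nor $v$ nor $z$ depends on $x$.

\emph{Bounding one type.} Replace every zero coordinate of $z$ by a common variable $\lambda$, and call the resulting polynomial $\Delta(\lambda)=A_x(v;z)-A_y(v;z)$. We need to bound $|\Delta(0)|$. On the unit disc, $|\Delta|\le2n^M$. If $|\lambda-p|\le q$, then the corresponding coordinates of $\zeta$ have modulus at most $1$. The gaps in a trace sum to at most $n$, so \eqref{eq:unbiased} and Fact~\ref{fact:pgf} give
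\[
|\Delta(\lambda)|\le2(n/q)^M\exp\big(2\pi^2J^2/(q^2n)\big)\,\tau\qquad\text{for }|\lambda-p|\le q.
\]
The map $\xi\mapsto(\xi+p)/(1+p\xi)$ preserves the unit disc, sends $-p$ to $0$, and sends $\{|\xi|\le pq/2\}$ into $\{|\lambda-p|\le q\}$. Compose $\Delta$ with this map and apply Hadamard's three circles theorem with radii $pq/2<p<1$. With $\gamma=\log p/\log(pq/2)$, we obtain
\[
|\Delta(0)|\le\exp\big(O(M\log n+J^2/n)\big)\,\tau^\gamma .
\]
Summing over types completes the proof.
\end{proof}

\subsection{Marks and Their Gaps}\label{sec:marks}

Set
\[
R=\lceil\log_2n\rceil,\qquad\delta=\lceil n^{1/3}\log^3n\rceil,\qquad\rho=2(R+1)\delta,\qquad m=3\rho.
\]

\begin{definition}
The \emph{core} at position $s$ of $x$ is the word $x_s\cdots x_{s+2m-1}$. The position is a \emph{mark} if its core has no period $\pi\le m$. The \emph{label} of a mark $s$ is the word $x_s\cdots x_{s+3m-1}$.
\end{definition}

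\begin{lemma}\label{lem:marks}
\begin{enumerate}
\item[(a)] In any string, two marks with the same core are more than $m$ apart.
\item[(b)] A string with no marks is determined up to rotation by any one of its subwords of length $3m$.
\item[(c)] A string with at least one mark is determined up to rotation by the cyclic sequence of pairs (label of a mark, distance to the next mark).
\end{enumerate}
\end{lemma}
\begin{proof}
A core that occurs twice at distance $d\le m$ has period $d$. This proves (a).

We claim that if the core at $s$ has period $\pi\le m$ and $s+1$ is not a mark, then the core at $s+1$ also has period $\pi$. Let $\pi'\le m$ be a period of the core at $s+1$. We may assume $\pi'\ne\pi$, so that $\pi+\pi'\le2m-1$. Applying the periods $\pi'$, $\pi$, $\pi'$ in turn gives
\[
x_{s+2m}=x_{s+2m-\pi'}=x_{s+2m-\pi'-\pi}=x_{s+2m-\pi},
\]
which proves the claim.

Part (b) follows, since a period of one core propagates around the whole string. For (c), let $s<s'$ be consecutive marks. The label of $s$ gives $x_s$ and the core at $s+1$. If $s'>s+1$, that core has a period at most $m$, which propagates to the core at $s'-1$. So the label of $s$ and the distance $s'-s$ determine $x_s\cdots x_{s'-1}$.
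\end{proof}

For the rest of this subsection and the next, let $x$ and $y$ be cyclically distinct, and assume that
\begin{equation}\label{eq:counts}
\text{every word of length $3m$ occurs equally often in $x$ and in $y$.}
\end{equation}
Then $x$ and $y$ have the same number $N$ of marks, with the same multiset of labels. By Lemma~\ref{lem:marks}(b), $N\ge1$. Let $s_1<\dots<s_N$ be the marks of $x$ and $w_1,\dots,w_N$ their labels. Extend these periodically, with $s_{i+N}=s_i+n$.

Give the distinct labels distinct numbers $\mathrm{id}(w)\in\{1,\dots,n\}$, and define $e\in\Z^N$ by
\[
e_i=n\cdot\mathrm{id}(w_i)+(s_{i+1}-s_i).
\]
Since $1\le s_{i+1}-s_i\le n$, the entry $e_i$ determines both the label and the distance. Define $e'$ from $y$ in the same way. By Lemma~\ref{lem:marks}(c), $e$ and $e'$ are cyclically distinct. Theorem~\ref{thm:six} gives a cyclic statistic $S$, of order at most six, with $S(e)\ne S(e')$. Define a polynomial in $\beta=(\beta_i)_{i\in\Z_N}$ by
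\[
Q(\beta)=S\big((e_i+\beta_{i+1}-\beta_i)_{i\in\Z_N}\big)-S(e').
\]
It has degree at most six, the absolute values of its coefficients sum to $n^{O(1)}$, and $|Q(0)|\ge1$.

For $t\in\Z_n$, let $d_i(t)$ be the distance from $s_i+t$ to the nearest occurrence of $w_i$ in $y$. Call $t$ \emph{near} if $d_i(t)\le\rho$ for all $i$, and \emph{far} otherwise. If $t$ is near, then by Lemma~\ref{lem:marks}(a) there is a unique integer $\beta_i(t)\in[-\rho,\rho]$ such that $w_i$ occurs in $y$ at $s_i+t+\beta_i(t)$.

\begin{lemma}\label{lem:near}
If $t$ is near, then $Q(\beta(t))=0$.
\end{lemma}
\begin{proof}
Write $\beta_i=\beta_i(t)$ and $s_i'=s_i+t+\beta_i$. We show that $s'_i<s'_{i+1}$ for every $i$. This is immediate if $s_{i+1}-s_i>2\rho$. Otherwise $s_{i+1}-s_i\le m$, so the label $w_i$ contains the core of the next mark at offset $s_{i+1}-s_i$. That core then occurs in $y$ at both $s_{i+1}+t+\beta_i$ and $s_{i+1}+t+\beta_{i+1}$. These positions are at most $2\rho\le m$ apart, so they coincide by Lemma~\ref{lem:marks}(a). Hence $\beta_i=\beta_{i+1}$, and again $s'_i<s'_{i+1}$.

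Since $s'_{i+N}=s'_i+n$, the positions $s_1',\dots,s_N'$ are $N$ distinct marks of $y$ in cyclic order. They are therefore all the marks of $y$, and $(e_i+\beta_{i+1}-\beta_i)_i$ is a rotation of $e'$.
\end{proof}

\subsection{A Polynomial Vanishing on All Rotations of \texorpdfstring{$y$}{y}}\label{sec:poly}

Let $\kappa_0$ be any symmetric probability distribution on $\Z_n$ supported on $|a|<\delta$. A \emph{local sum} is a function of a string $u$ and a shift $t\in\Z_n$ of the form
\begin{equation}\label{eq:local}
(u,t)\longmapsto\sum_{a\in\Z_n}f^u_w(s+t+a)\,(\phi*\kappa_0)(a).
\end{equation}
Here $w$ is a word of length $3m$, $s\in\Z_n$, and $\phi:\Z_n\to[-n,n]$. By the \emph{weight} of a polynomial we mean the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:counts}. There is a real polynomial $G$ in local sums, of degree at most $D=O(\log^3n)$ and weight $n^{O(D)}$, such that
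\[
G\ge0\text{ everywhere},\qquad G(x,0)\ge1,\qquad G(y,t)=0\text{ for all }t\in\Z_n.
\]
The bounds on the degree and weight do not depend on $\kappa_0$.
\end{lemma}
\begin{proof}
For $0\le b\le R$, let $\psi_b$ be the convolution of $\one[|a|\le(2b+1)\delta]$ with $\kappa_0$. It equals $1$ for $|a|\le2b\delta$ and $0$ for $|a|\ge2(b+1)\delta$. Let $\chi$ be the convolution of $a\,\one[|a|\le\rho+\delta]$ with $\kappa_0$, where $a$ is represented in $(-n/2,n/2]$. Since $\kappa_0$ is symmetric, $\chi(a)=a$ for $|a|\le\rho$. Also $\chi(a)=0$ for $|a|\ge2\rho$. Define
\[
X_{i,b}(u,t)=1-\sum_af^u_{w_i}(s_i+t+a)\psi_b(a),\qquad Y_i(u,t)=\sum_af^u_{w_i}(s_i+t+a)\chi(a).
\]
Occurrences of $w_i$ are more than $3\rho$ apart. This gives three properties:
\begin{enumerate}
\item[(i)] $X_{i,b}(x,0)=0$ and $Y_i(x,0)=0$.
\item[(ii)] $X_{i,b}(y,t)=0$ if $d_i(t)\le2b\delta$, and $X_{i,b}(y,t)=1$ if $d_i(t)>2(b+1)\delta$.
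\item[(iii)] $Y_i(y,t)=\beta_i(t)$ if $t$ is near.
\end{enumerate}
We have no control over $X_{i,b}(y,t)$ between the two thresholds in (ii). We deal with this by choosing $b$ at random.

Choose $b\in\{0,\dots,R\}$ and $c\in\{1,\dots,R+1\}$ independently and uniformly. Then form $I\subseteq\{1,\dots,N\}$ by including each index independently with probability $2^{-c}$. Consider the factor
\[
L=1-\sum_{i\in I}X_{i,b}.
\]
By (i), $L(x,0)=1$ for every outcome.

Fix a far $t$, and let $N_b$ be the number of indices $i$ with $d_i(t)>2b\delta$. Then $n\ge N_0\ge\dots\ge N_{R+1}\ge1$. As $2^{R+1}>n$, some $b\le R$ satisfies $N_{b+1}\ge N_b/2$. For this $b$, some $c\in\{1,\dots,R+1\}$ satisfies $2N_b\le2^c<4N_b$.

Condition on drawing this pair $(b,c)$. Consider the event that $I$ contains exactly one of the indices counted by $N_b$, and that this index is also counted by $N_{b+1}$. Its probability is
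\[
N_{b+1}2^{-c}(1-2^{-c})^{N_b-1}\ge\frac18\cdot\frac12 .
\]
On this event, (ii) gives $L(y,t)=0$. So, unconditionally, $L(y,t)=0$ with probability at least $1/(16(R+1)^2)$.

Take $D_0=\lceil32(R+1)^2\log n\rceil$ independent factors $L_1,\dots,L_{D_0}$. For each far $t$, their product is nonzero at $(y,t)$ with probability at most $n^{-2}$. By a union bound, we can fix a choice for which the product vanishes at $(y,t)$ for every far $t$. Set
\[
G=\big(L_1\cdots L_{D_0}\cdot Q(Y_1,\dots,Y_N)\big)^2.
\]
This also vanishes at $(y,t)$ for every near $t$, by (iii) and Lemma~\ref{lem:near}. By (i), $G(x,0)=Q(0)^2\ge1$. Its degree is at most $D=2D_0+12$. Each $L_\nu$ has weight at most $2n+1$, so $G$ has weight $n^{O(D)}$.
\end{proof}

\subsection{Proof of the Upper Bound}\label{sec:finish}

To apply Lemma~\ref{lem:estimate}, we replace $\kappa_0$ by a kernel that has only low frequencies.

\begin{lemma}\label{lem:kernel}
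For every integer $A\ge1$, there is a symmetric probability distribution $\kappa$ on $\Z_n$ that puts mass at most $n16^{-A}$ on $|a|\ge\delta$ and is a linear combination of the functions $a\mapsto\omega^{ja}$ with $|j|\le2An/\delta$.
\end{lemma}
\begin{proof}
Let $H=\lceil2n/\delta\rceil$ and $F(a)=\frac1H\sum_{j=0}^{H-1}\omega^{ja}$. Then $F(0)=1$, and $|F(a)|\le n/(2H|a|)\le\frac14$ for $|a|\ge\delta$. Take $\kappa$ proportional to $|F|^{2A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $x,y$ be cyclically distinct, and put $\tau=\TV(\Del(x),\Del(y))$. We show that
\begin{equation}\label{eq:tv}
\tau\ge\tau_0:=\exp(-C'n^{1/3}\log^8n)
\end{equation}
for a constant $C'$. If \eqref{eq:counts} fails, then $|\hat f^x_w(0)-\hat f^y_w(0)|\ge1$ for some word $w$ of length $3m$. Lemma~\ref{lem:estimate}, with one factor and $J=0$, then gives \eqref{eq:tv}. So assume \eqref{eq:counts}.

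Let $D$ be as in Lemma~\ref{lem:poly}, and let $A=\lceil C_1D\log n\rceil$ for a large constant $C_1$. Take $\kappa$ from Lemma~\ref{lem:kernel}, and let $\kappa_0$ be $\kappa$ conditioned on $|a|<\delta$. Let $G$ be the polynomial from Lemma~\ref{lem:poly}, and let $\tilde G$ be obtained by using $\kappa$ in place of $\kappa_0$ in every local sum.

With either kernel, a local sum has absolute value at most $n^2$. The replacement changes it by at most $n^2\|\kappa-\kappa_0\|_1\le2n^316^{-A}$. Hence $|G-\tilde G|\le n^{O(D)}16^{-A}\le1/(4n)$ everywhere, once $C_1$ is large enough. Therefore
\begin{equation}\label{eq:gap}
\sum_{t\in\Z_n}\tilde G(x,t)-\sum_{t\in\Z_n}\tilde G(y,t)\ge\frac12.
\end{equation}

Put $B=2An/\delta$, and note that $DB<n/2$ and $3mD<n$ for large $n$. With the kernel $\kappa$, the local sum \eqref{eq:local} has the form $\sum_{|j|\le B}c_j\hat f^u_w(j)\omega^{-jt}$, where the $c_j$ do not depend on $u$ and $|c_j|\le n$. Substitute this into $\tilde G$ and sum over $t$. Only products whose frequencies sum to $0$ mod $n$ remain, and since $DB<n$, these frequencies sum to $0$ as integers.

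Thus $\sum_t\tilde G(u,t)$ is a constant plus a linear combination, of weight $n^{O(D)}$, of products covered by Lemma~\ref{lem:estimate} with $\ell=3m$, $J=DB$ and at most $D$ factors. Combining that lemma with \eqref{eq:gap} yields
\[
\frac12\le\exp\big(O(Dm\log n+D^2B^2/n)\big)\,\tau^\gamma.
\]
We have $D=O(\log^3n)$, $m=O(\delta\log n)$ and $B=O(n\log^4n/\delta)$. The exponent is therefore
\[
O\big(\delta\log^5n+n\log^{14}n/\delta^2\big)=O(n^{1/3}\log^8n),
\]
which proves \eqref{eq:tv}.

Finally, for each pair of cyclically distinct strings, fix an event whose probabilities under their trace distributions differ by at least $\tau_0$. There are at most $4^n$ such events. By Hoeffding's inequality, $O(n/\tau_0^2)$ traces estimate all their probabilities to within $\tau_0/3$, with probability at least $2/3$. Output any string whose probabilities match all the estimates to within $\tau_0/3$. When the estimates are accurate, the true string qualifies and no cyclically distinct string does.
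\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that agreement of cyclic statistics up to order $d$ makes two trace distributions $O(N^{-d-1})$-close in squared Hellinger distance. We first expand a single gap in the classical Krawtchouk basis, and then average over rotations.

\begin{lemma}\label{lem:kraw}
Let $Z\sim\Bin(N,q)$. There are orthogonal functions $K_0(Z),\dots,K_N(Z)$, with $\E K_s^2=(q/p)^s/\binom Ns$, such that for every integer $0\le a\le N$ the density of $\Bin(N-a,q)$ with respect to $\Bin(N,q)$ is
\[
\Lambda_a(Z)=p^{-a}\binom{N-Z}{a}\Big/\binom Na=\sum_{s=0}^a\binom asK_s(Z).
\]
\end{lemma}
\begin{proof}
The first equality follows by dividing the two binomial probabilities. Write $Z=B_1+\dots+B_N$ with the $B_i$ independent Bernoulli$(q)$ variables. The variables $\xi_i=(1-B_i)/p-1$ are independent, with mean $0$ and variance $q/p$. Put
\[
K_s=\binom Ns^{-1}\sum_{|I|=s}\ \prod_{i\in I}\xi_i .
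\]
This is symmetric in the $B_i$, so it is a function of $Z$. Orthogonality and the formula for $\E K_s^2$ follow from independence. Finally, $\Lambda_a$ is the average of $\prod_{i\in A}(1+\xi_i)$ over all sets $A$ of size $a$. A fixed set of size $s$ lies in a fraction $\binom as/\binom Ns$ of these sets, which gives the expansion.
\end{proof}

\begin{lemma}\label{lem:hellinger}
Fix $g,h\in\Z^k$ that agree up to order $d\ge1$. Let $x$ and $y$ be the strings with gap vectors $(N+g_j)_j$ and $(N+h_j)_j$. Then $d_H^2(\Del(x),\Del(y))=O(N^{-d-1})$ as $N\to\infty$, with a constant depending on $p$, $g$ and $h$.
\end{lemma}
\begin{proof}
After changing $N$ by a constant, we may write the gaps as $N-a_j$ and $N-b_j$. Here $a,b$ are fixed vectors of nonnegative integers that agree up to order $d$.

Let $P_a$ be the law of a uniformly random rotation of a vector of independent variables $\Bin(N-a_j,q)$, and define $P_b$ likewise. Given $Z\sim P_a$, form the string $10^{Z_1}\cdots10^{Z_k}$, delete each one independently with probability $p$, and rotate uniformly. The result has law $\Del(x)$, and the same procedure turns $P_b$ into $\Del(y)$. By the data processing inequality, it suffices to bound $d_H^2(P_a,P_b)$.

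All expectations below are under $\Bin(N,q)^{\otimes k}$. By Lemma~\ref{lem:kraw}, the density of $P_a$ with respect to this measure is
\[
\mathcal L_a=\sum_{s_1,\dots,s_k\ge0}c_s(a)\prod_{j=1}^kK_{s_j}(Z_j),\qquad c_s(a)=\frac1k\sum_\sigma\prod_{j=1}^k\binom{(\sigma a)_j}{s_j}.
\]
Only $O(1)$ of the coefficients are nonzero, and they do not depend on $N$. Each $c_s$ is the average over rotations of a polynomial of degree $|s|=\sum_js_j$. Hence $c_s(a)=c_s(b)$ whenever $|s|\le d$, and orthogonality gives
\[
\E(\mathcal L_a-\mathcal L_b)^2=\sum_{|s|>d}\big(c_s(a)-c_s(b)\big)^2\prod_{j=1}^k\frac{(q/p)^{s_j}}{\binom N{s_j}}=O(N^{-d-1}).
\]

The first formula in Lemma~\ref{lem:kraw} shows that $\mathcal L_a$ and $\mathcal L_b$ are $O(1)$ everywhere. It also shows that, for a small constant $\varepsilon>0$ and all large $N$, we have $\mathcal L_a\ge\frac12$ whenever every $Z_j$ is at most $(q+\varepsilon)N$. This event fails with probability $e^{-\Omega(N)}$. On it, $(\sqrt{\mathcal L_a}-\sqrt{\mathcal L_b})^2\le2(\mathcal L_a-\mathcal L_b)^2$. Therefore
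\[
d_H^2(P_a,P_b)\le2\,\E(\mathcal L_a-\mathcal L_b)^2+O(e^{-\Omega(N)})=O(N^{-d-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
By the definition of $r(k)$, there are cyclically distinct $g,h\in\Z^k$ that agree up to order $r(k)-1\ge1$. They have equal sums, so the strings $x,y$ of Lemma~\ref{lem:hellinger} have the same length $n=k(N+1)+\sum_jg_j$. As $N$ varies, $n$ runs over all large integers in one residue class mod $k$.

A test that distinguishes $x$ from $y$ using $T$ traces forces
\[
\frac19\le\TV\big(\Del(x)^{\otimes T},\Del(y)^{\otimes T}\big)^2\le T\,d_H^2(\Del(x),\Del(y))=O(Tn^{-r(k)}).
\]
Hence $T=\Omega(n^{r(k)})$. When $6\mid k$, take the vectors from Lemma~\ref{lem:example}. Their entries sum to zero, so $n$ runs over the large multiples of $k$, and $\Omega(n^6)$ traces are necessary.
\end{proof}

\end{document}
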